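# Optimal anisotropy for antiferromagnetism in the 2D-3D crossover of the Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of small lattices indicate that the antiferromagnetic (AF) structure factor $S_\pi$ of the half-filled Hubbard model can be larger at intermediate interplane tunneling $t_\perp$ than in either two or three dimensions. Here we prove that this enhancement survives the thermodynamic limit at weak coupling, and we locate the optimum. At fixed temperature the enhancement sets in at a threshold value of $U/T$ below 2.8. For large $U/T$, within the range we control, the optimum is $t_\perp/t\simeq\pi T/[U\ln(U/T)]$. At fixed entropy there is a regime in which every intermediate $t_\perp$ beats both limits, and the cooling factor from 3D to 2D diverges as the entropy vanishes. We also prove that on suitable $L\times L\times L$ lattices the enhancement factor can exceed $L/8$, and that an enhancement occurs in the Néel-ordered ground state of every sufficiently large lattice.

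## I. Introduction

Fermions in optical lattices realize the Hubbard model with adjustable parameters. Experiments have progressed from AF correlations [1,2] to the Néel transition [3]. The tunneling can be set separately along each axis [4], so it is natural to ask which anisotropy gives the strongest magnetism.

Ibarra-García-Padilla *et al.* [5] studied this question for coupled planes with determinant quantum Monte Carlo (DQMC) on $6^3$ and $10^2$ lattices. At $U/t=4$ they found that $S_\pi$ peaks near $t_\perp/t=0.4$, at about twice its isotropic value. They also found that lowering $t_\perp$ adiabatically cools the system. Related trends appear in dynamical cluster [6], dynamical mean-field [7] and two-particle self-consistent [8] calculations. The crossover has been analyzed rigorously within Hartree-Fock theory [9], and recent simulations confirm the cooling [10].

These studies do not establish the enhancement for the infinite system. The peak in Ref. [5] moves with the lattice size, and finite-size effects are severe at weak coupling [11]. On the rigorous side, ground-state Néel order is now known at strong coupling [12], but that result does not compare anisotropies. Convergent low-temperature expansions cover the 2D limit [13]. General-purpose convergence bounds [14] require $U\ll T$, whereas the enhancement at fixed temperature turns out to need $U\gtrsim T$.

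This paper derives a weak-coupling expansion whose error is bounded uniformly in the anisotropy and the volume, up to $U/t\sim(T/t)^{3/4}$ apart from logarithms. The proof closes the equation of motion for the spin correlations with an inequality of Lee-Yang type [12,15–17]. From the expansion we obtain the threshold, location and height of the maximum. Two separate arguments treat finite lattices and the ordered state.

Section II defines the model and states the expansion. Section III derives the results, and Section IV concludes. The Appendix proves the error bounds.

## II. The Hubbard Hamiltonian and its weak-coupling expansion

We consider a periodic cubic lattice of even side $L$, with $N=L^3$ sites, and

$$
\mathcal H=K+UV,\qquad K=\sum_{\vec k,\sigma}\epsilon_{\vec k}\,c^\dagger_{\vec k\sigma}c_{\vec k\sigma},\qquad V=\sum_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right). \tag{1}
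$$

We set $t=k_B=1$, $r=t_\perp/t\in[0,1]$ and $\beta=1/T$, so that $\epsilon_{\vec k}=-2(\cos k_x+\cos k_y+r\cos k_z)$. The chemical potential is zero, which gives half filling. At $r=0$ the system consists of independent $L\times L$ planes.

The observables are the entropy per site $s$ and the structure factor, normalized as in Ref. [5]:

$$
S_\pi=\langle M^2\rangle/N,\qquad M=\sum_i(-1)^i(n_{i\uparrow}-n_{i\downarrow}). \tag{2}
$$

A bar denotes a band average, $\overline f=N^{-1}\sum_{\vec k}f(\epsilon_{\vec k})$. The free propagator is $g_\epsilon(\tau)=e^{-\tau\epsilon}/(1+e^{-\beta\epsilon})$ for $0<\tau<\beta$, extended antiperiodically. Define

$$
q_0(\tau)=\overline{g_\epsilon(\tau)^2},\qquad R_T(r)=\beta\,\overline{p(\beta\epsilon)},
$$

$$
p(x)=\tfrac14\,\mathrm{sech}^2(x/2),\qquad \sigma(x)=\ln(1+e^{-x})+\frac{x}{1+e^x}.
$$

Both $p$ and $\sigma$ are even, with integrals $1$ and $\pi^2/3$.

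**Theorem 1.** Let $T\le1/3$, $\Lambda=\ln\beta$ and $\delta=U^2\beta^{3/2}\Lambda^6$. There is an absolute constant $\delta_0>0$ such that, for $\delta\le\delta_0$, all $r\in[0,1]$ and all even $L\ge L_0(T)$,

$$
S_\pi=1-2TR_T(r)+2U\int_0^\beta q_0(\tau)^2\,d\tau+O(T\delta), \tag{3}
$$

$$
s=2\,\overline{\sigma(\beta\epsilon)}+O\big(\beta U^2(1+\beta U)\Lambda^4\big). \tag{4}
$$

The implied constants are absolute.

The explicit terms are those of ordinary first-order perturbation theory. What is new is the error bound, which is small compared with $T$ even when $U\gg T$.

As $L\to\infty$, band averages converge uniformly in $r$ to integrals over the density of states

$$
\rho_r(\epsilon)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\rho_0(\epsilon+2r\cos k),\qquad \rho_0(\epsilon)=\frac1{2\pi^2}\ln\frac{16}{|\epsilon|}+O(|\epsilon|). \tag{5}
$$

From here through Theorem 3 this limit is taken first, so the statements apply to all sufficiently large $L$. We define

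$$
R(r)=\rho_r(0),\qquad \varphi_r(u)=\overline{e^{-u|\epsilon|}},
$$

$$
F(r)=\frac12\int_0^\infty\varphi_r(u)^2\,du=\frac12\iint\frac{\rho_r(\epsilon)\rho_r(\epsilon')}{|\epsilon|+|\epsilon'|}\,d\epsilon\,d\epsilon'. \tag{6}
$$

Two properties of the band will be used repeatedly.

First, $\rho_0$ is even and decreases with $|\epsilon|$, and convolution preserves this property. By Eq. (5), the band average of any even function that decreases with $|\epsilon|$ therefore decreases with $r$. In particular $R$, $R_T$ and $F$ are strictly decreasing. Also $\varphi_r(u)\le\varphi_0(u)\lesssim\ln(2+u)/(1+u)$, so $F$ is finite and continuous on $[0,1]$.

Second, for $0<r\le1$ zero is not a critical value of $\epsilon_{\vec k}$. Near $\epsilon=0$ the density of states is then smooth in the energy and in all three tunnelings. The derivatives of $\varphi_r(u)$ with respect to the tunnelings are $O(1/(1+u))$, so $R$ and $F$ are continuously differentiable there.

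For $\tau\le\beta/2$, the definition of $g_\epsilon$ gives $|q_0(\tau)-\frac12\varphi_r(2\tau)|\le\varphi_r(\beta)\lesssim T\Lambda$. Since $q_0(\beta-\tau)=q_0(\tau)$, Eq. (3) becomes

$$
S_\pi=1-2TR_T(r)+UF(r)+O(T\delta+UT\Lambda^3). \tag{7}
$$

## III. Results

Equation (7) displays the competition behind the enhancement. The interaction gain $UF$ and the thermal loss $2TR_T$ are both largest in 2D. The coefficient $F$ stays finite there, while $R$ diverges.

We begin at fixed temperature. Let $\lambda=U/T$, and let $r^*$ be any maximizer of $S_\pi$ on $[0,1]$.

**Theorem 2.** Let $T\to0$ and $\delta\to0$.

(a) The threshold

$$
\lambda_c=\inf_{0<r<1}\,2\,\frac{R(r)-R(1)}{F(r)-F(1)} \tag{8}
$$

satisfies $0<\lambda_c<2.8$. At fixed $\lambda<\lambda_c$, we have $r^*\to1$. At fixed $\lambda>\lambda_c$, $S_\pi(r^*)$ exceeds both $S_\pi(0)$ and $S_\pi(1)$ by at least a positive constant times $T$.

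(b) If $\lambda\to\infty$, then, with $\gamma$ denoting Euler's constant,

$$
r^*=\frac{\pi}{\lambda\ln\lambda}\,[1+o(1)], \tag{9}
$$

$$
S_\pi(r^*)-S_\pi(0)=\frac{T}{\pi^2}\left[\ln\frac{2e^{\gamma-1}}{U\ln\lambda}+o(1)\right], \tag{10}
$$

$$
S_\pi(r^*)-S_\pi(1)=U\,[F(0)-F(1)+o(1)]. \tag{11}
$$

Part (b) applies, for example, to $U=T^a$ with $3/4<a<1$.

*Proof.* By Eq. (7), $(S_\pi-1)/T=\Psi(r)+o(1)$ uniformly in $r$, where $\Psi=\lambda F-2R_T$.

(a) On every interval $[r_1,1]$ with $r_1>0$, $R_T$ converges uniformly to $R$. Since $R_T$ decreases, $R(0^+)=\infty$ and $F$ is bounded, a neighborhood of $r=0$ is never competitive. The two alternatives now follow from Eq. (8).

It remains to bound $\lambda_c$. As functions of the three tunnelings, $R$ and $F$ are symmetric and homogeneous of degree $-1$. Euler's relation gives $R'(1)=-R(1)/3$ and $F'(1)=-F(1)/3$. The expression under the infimum in Eq. (8) is thus positive and continuous, diverges as $r\to0$, and tends to $2R(1)/F(1)$ as $r\to1$. Hence $0<\lambda_c\le2R(1)/F(1)$.

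Jensen's inequality gives $F(1)\ge1/(4\overline{|\epsilon|})\ge1/(4\sqrt6)$. The band-center density of states of the cubic lattice is $R(1)=0.14267\ldots$ [18]. Therefore $\lambda_c<2.8$.

(b) We need $R_T$ and $F$ at small $r$. The average of $\ln|\epsilon+2r\cos k|$ over $k$ is $\ln r$ for $|\epsilon|\le2r$, and $\ln r+\mathrm{arccosh}(|\epsilon|/2r)$ otherwise. Equation (5) then gives

$$
R_T(r)=\frac{\ln(16/r)}{2\pi^2}+O\!\left(r+\frac Tr\right),\qquad R_T(0)=\frac{\ln(16/T)-a_1}{2\pi^2}+O(T), \tag{12}
$$

where $a_1=\int p(x)\ln|x|\,dx=\ln(\pi/2)-\gamma$.

For $F$, put $D=\varphi_0-\varphi_r$, so that $F(0)-F(r)=\int\varphi_0D\,du-\frac12\int D^2du$. The characteristic function of the band is $\overline{e^{ix\epsilon}}=J_0(2x)^2J_0(2rx)$. Fourier transforming $e^{-u|\epsilon|}$ gives

$$
D(y/r)=\frac2\pi\int_0^\infty\frac{y\,dx}{x^2+y^2}\,J_0(2x/r)^2\,[1-J_0(2x)].
$$

Now $J_0(z)^2\lesssim1/z$, and $J_0(z)^2=(1+\sin2z)/(\pi z)+O(z^{-2})$ at large $z$. By the Riemann-Lebesgue lemma,

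$$
\frac{D(y/r)}r\to f(y)=\frac1{\pi^2}\int_0^\infty\frac{y}{x^2+y^2}\,\frac{1-J_0(2x)}x\,dx,
$$

and the left side is bounded by a constant times $f(y)$. The function $f$ is $O(y|\ln y|)$ at zero and $O(y^{-1}\ln y)$ at infinity. Hence $\int D^2du=O(r)$.

Similarly, $\varphi_0(y/r)/[r\ln(1/r)]$ tends to $1/(\pi^2y)$ and is bounded by a constant times $\ln(2+y)/y$. The integral $\int_0^\infty[1-J_0(2x)]x^{-2}dx=2$ gives $\int_0^\infty f(y)\,dy/y=1/\pi$. Dominated convergence now yields

$$
F(0)-F(r)=\frac{r\ln(1/r)}{\pi^3}\,[1+o(1)]. \tag{13}
$$

Put $r_0=\pi/(\lambda\ln\lambda)$, and note that $T/r_0\to0$. Equations (12) and (13) give

$$
\Psi(xr_0)-\Psi(r_0)\to(\ln x-x+1)/\pi^2,
$$

uniformly on compact subsets of $x>0$. This limit has its only maximum at $x=1$.

We must also exclude small and large $x$. For $x\le\eta$, monotonicity of $F$ and $R_T$ bounds the difference above by $(\ln\eta+1)/\pi^2+o(1)$. For $x\ge1$, Eq. (13) and strict monotonicity give $F(0)-F(r)\gtrsim r\ln(e/r)$ on $(0,1]$. Also $\ln(e/r)\ge\ln(e/r_0)/(1+\ln x)$ at $r=xr_0$. The difference is therefore at most

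$$
O(1)+\frac{\ln x}{\pi^2}-\frac{cx}{1+\ln x}
$$

for some $c>0$, and this tends to $-\infty$. Equation (9) follows. Evaluating $\Psi$ at $r_0$, $0$ and $1$ gives Eqs. (10) and (11). ∎

Experiments usually hold the entropy fixed. The thermal loss is then independent of $r$ to leading order, and the enhancement occurs even for $U\ll T$.

**Theorem 3.** Let $s\to0$ with $U=s^a$ and $1<a<3$. For each fixed $r\in(0,1]$,

$$
T\simeq\frac{3s}{2\pi^2R(r)},\qquad S_\pi=1-\frac{3s}{\pi^2}+UF(r)+o(U). \tag{14}
$$

For $r=0$ there is a constant $b>0$ such that

$$
T\simeq\frac{3s}{\ln(1/s)},\qquad S_\pi=1-\frac{3s}{\pi^2}-[b+o(1)]\,\frac{s}{\ln(1/s)}. \tag{15}
$$

Consequently $S_\pi(r)>S_\pi(1)>S_\pi(0)$ for every fixed $0<r<1$, once $s$ is small enough.

*Proof.* Within a factor of two of the stated temperatures, the errors in Eqs. (4) and (7) are $o(U)$, and $T^3\ll U\ll T$. The entropy increases with $T$, so it suffices to solve Eq. (4) in that range.

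For $r>0$, $\rho_r$ is even and smooth near zero. Thus $2\overline{\sigma(\beta\epsilon)}=(2\pi^2/3)TR+O(T^3)$ and $TR_T=TR+O(T^3)$. This gives Eq. (14).

For $r=0$, Eq. (5) gives

$$
2\,\overline{\sigma(\beta\epsilon)}=\frac T3\left[\ln\frac{16}T-a_2\right]+O(T^2),\qquad a_2=\frac3{\pi^2}\int\sigma(x)\ln|x|\,dx.
$$

Together with Eq. (12), this gives Eq. (15) with $b=3(a_2-a_1)/\pi^2$.

To see that $b>0$, note that $\sigma'/p'=x/\tanh(x/2)$ increases strictly for $x>0$. Both functions vanish at infinity, so $\sigma/p$ also increases strictly. The probability density $3\sigma/\pi^2$ therefore gives $\ln|x|$ a larger mean than $p$ does. ∎

Theorem 3 also quantifies the cooling proposed in Ref. [5]. In this regime an isentropic ramp from 3D to anisotropy $r$ divides the temperature by $R(r)/R(1)$. A ramp all the way to 2D divides it by $\ln(1/s)/[2\pi^2R(1)]$, which is unbounded as $s\to0$.

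We next ask how large the enhancement factor can be on a finite lattice, the setting of the DQMC data.

**Theorem 4.** For every sufficiently large power of two $L$, there are $U,T>0$ and $0<r<1$ such that, at the same $U$ and $T$,

$$
S_\pi(r)>\frac L8\,\max\{S_\pi(0),S_\pi(1)\}. \tag{16}
$$

*Proof.* Take $T=\vartheta U$ and let $U\to0$ at fixed $L$ and $\vartheta$. The state concentrates on the free ground space, in which the negative-energy modes are full and the positive-energy modes are empty. Let $P$ project onto this space, and let $n_0$ be the number of zero modes per spin.

The operator $M$ contains a part $M_0$ that acts on the zero modes, with $\|M_0\|\le n_0$. The remainder creates $N-n_0$ orthonormal particle-hole excitations. Hence

$$
S_\pi\to1-\frac{n_0}N+\frac{\langle M_0^2\rangle}N. \tag{17}
$$

A single plane has $L^2$ sites and $2L-2$ zero modes, on the lines $k_y=\pi\pm k_x$. The limit of $S_\pi(0)$ is therefore below 5.

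For $r=1$, we use that the numbers $\cos(2\pi m/L)$ with $0\le m<L/4$ are linearly independent over the rationals. Three lattice cosines can then sum to zero only if one vanishes and the other two are opposite. Thus $n_0\le12L$, and the limit of $S_\pi(1)$ is at most $1+144/L$.

For the intermediate system take $r=\alpha U$. The limiting state is the Gibbs state of $P(V+\alpha K_\perp)P$ at temperature $\vartheta$. Here $P$ refers to decoupled planes, and $K_\perp$ is the interplane hopping with unit amplitude. We let $\vartheta\to0$ and then $\alpha\to0$.

The one-particle projector $\Pi$ onto the zero modes of a plane vanishes between opposite sublattices. At a displacement $(x,y)$ within one sublattice it equals

$$
\Pi(x,y)=(-1)^yL^{-2}\,(L\delta_{x,y}+L\delta_{x,-y}-2)\ne0.
$$

Each plane thus carries two irreducible sets of $L-1$ orbitals. Let $\tilde n_{i\sigma}$ be the occupation of the normalized orbital $\Pi|i\rangle$. Then

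$$
PVP=\Pi(0,0)^2\sum_i(\tilde n_{i\uparrow}-\tfrac12)(\tilde n_{i\downarrow}-\tfrac12).
$$

Every term is minimal exactly when each such orbital is singly occupied, which requires $L-1$ particles per set. Mielke's theorem [19] states that a half-filled degenerate level with an irreducible projector has the fully polarized multiplet as its only states without double occupancy. Each set therefore becomes a spin $\vec{\mathcal S}$ of length $j=(L-1)/2$.

The operator $K_\perp$ connects corresponding sets in adjacent planes and first contributes at second order. One hop produces a fixed orbital state of a particle and a hole, multiplied by a spin state whose squared norm is $\langle j^2-\vec{\mathcal S}_z\cdot\vec{\mathcal S}_{z+1}\rangle/j$. By spin rotation invariance, $PVP$ acts only on the orbital factor. The energy denominator therefore contributes a positive constant. The effective Hamiltonian describes two independent AF Heisenberg rings of length $L$, each with a unique singlet ground state [20].

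Let $\mathcal G_k=L^{-1}\langle|\sum_ze^{ikz}\mathcal S^3_z|^2\rangle$ for one ring. The sum rule is $\sum_k\mathcal G_k=Lj(j+1)/3$. The ground-state infrared bound [21] gives $\mathcal G_k\le(j+1)|\tan(k/2)|$ for $k\ne\pi$. Hence $\mathcal G_\pi=L^3/12+O(L^2\ln L)$.

Since $\langle M_0^2\rangle=8L\mathcal G_\pi$, Eq. (17) gives $S_\pi\to2L/3+O(\ln L)$. Because $2/15>1/8$, choosing $\alpha$, then $\vartheta$, then $U$ small enough proves Eq. (16). ∎

This factor comes from the zero modes of the finite lattice. It shows why a large enhancement on finite lattices cannot replace the bulk statements of Theorems 2 and 3.

Finally we consider the ordered state. At any coupling, $S_\pi$ is symmetric in the three tunnelings and unchanged when all energies are rescaled. Euler's relation gives

$$
3\,\partial_rS_\pi\big|_{r=1}=-\,U\,\partial_US_\pi \tag{18}
$$

at fixed entropy. It also holds in the $N$-particle ground state, which is unique [22] and hence smooth in the couplings. Equation (18) is an exact local form of the effective-tunneling picture of Ref. [5]. To first order, anisotropy helps precisely when increasing $U$ helps.

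**Theorem 5.** There are constants $0<U_1<U_0$ and $c>0$ with the following property. For every sufficiently large even $L$, the ground state at some $U\in[U_1,U_0]$ satisfies

$$
S_\pi(1)\ge N/1000,\qquad -\partial_rS_\pi\big|_{r=1}\ge cN. \tag{19}
$$

Since $S_\pi(0)\le L^2$, some intermediate $r$ then beats both limits.

*Proof.* Theorem 1.1 of Mishra and Senthilkumar [12] states that, for isotropic hopping and a sufficiently large fixed $U_0$,

$$
\liminf_{L\to\infty}N^{-2}\Big\langle\Big|\sum_i(-1)^i\vec S_i\Big|^2\Big\rangle\ge\frac3{1000}.
$$

In our normalization this reads $\liminf S_\pi/N\ge1/250$.

For small $U$, write $M=\sum_lm_l$, with one term for each spin and each pair of momenta differing by $(\pi,\pi,\pi)$. These $N$ terms commute and have norm one. Fix $\eta>0$. For a pair with $|\epsilon|\ge\eta$, let $p_l$ be the probability that it is outside its free ground state.

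The variational principle gives $\langle K\rangle-\min K\le UN/2$, so $\sum_lp_l\le UN/(2\eta)$. Since $m_l$ has zero expectation in the free ground state of the pair, $|\langle Mm_l\rangle|\le1+2N\sqrt{p_l}$. Therefore

$$
S_\pi/N\le\overline{1_{|\epsilon|<\eta}}+\sqrt{2U/\eta}+1/N.
$$

For suitable fixed $\eta$ and $U=U_1$, this is below $1/1000$ for all large $L$.

Let $U'$ be the largest coupling in $[U_1,U_0]$ at which $S_\pi=N/1000$. The mean value theorem in $\ln U$ gives a point of $[U',U_0]$ where $U\partial_US_\pi\ge N/[500\ln(U_0/U_1)]$. Equation (18) completes the proof. ∎

## IV. Conclusions

We have proved that anisotropy can raise the AF structure factor of the half-filled Hubbard model above both its 2D and 3D values in the thermodynamic limit. At fixed temperature the threshold is Eq. (8) and the optimum is Eq. (9). At fixed entropy, in the regime of Theorem 3, every intermediate anisotropy gives a gain. On finite lattices the gain has no size-independent upper bound.

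These results have limits. The bulk enhancements are small and occur at weak coupling, where $S_\pi$ remains close to one. They do not predict the position of the DQMC peak at $U/t=4$. Theorem 4 requires a coupling that is small depending on $L$. Theorem 5 gives an extensive slope, but the interval of $r$ over which the gain persists could shrink with $L$. Whether anisotropy raises the Néel temperature of the infinite system at weak coupling is not settled here.

## Appendix: Truncation errors

We prove Theorem 1. Space-time points are written $x=(\vec x,\tau)$, with $\int dx=\sum_{\vec x}\int_0^\beta d\tau$. A star denotes convolution.

**Positive representation.** A staggered particle-hole transformation of the down spins reverses the sign of $U$. It maps the staggered transverse spin to the pair operator $\Delta=c_\downarrow c_\uparrow$. Define

$$
C(x)=\langle\mathcal T_\tau\,\Delta(x)\Delta^\dagger(0)\rangle,\qquad q(\tau)=\sum_{\vec x}C(\vec x,\tau),\qquad \chi=\int_0^\beta q\,d\tau.
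$$

Spin rotation invariance gives $S_\pi=2q(0^+)$. Particle-hole symmetry makes $C$ even, and Hölder's inequality for traces gives $|C|\le1$.

Let $g(x)=N^{-1}\sum_{\vec k}e^{i\vec k\cdot\vec x}g_{\epsilon_{\vec k}}(\tau)$. We set $g(0)=0$, which accounts for the subtractions in $V$. For lists $A,B$ of equally many points, define a function of a finite set $X$ of interaction vertices by

$$
d(A|B)(X)=\det\,[g(x-y)]_{x\in(A,X),\ y\in(B,X)}.
$$

Write $d_0$ when $A$ and $B$ are empty. Introduce the inner product

$$
(f,f')=\frac1Z\sum_{n\ge0}\frac{U^n}{n!}\int d^nX\,f(X)^*f'(X),
$$

with $Z$ chosen so that $\|d_0\|=1$. Each determinant is a free expectation of time-ordered operators of norm at most one. These series therefore converge absolutely at finite $L$.

The two spin species contribute equal real determinants to the interaction expansion [23]. Hence $C$, the one-particle Green function $G$, and $v=-\langle V\rangle/N$ (evaluated in the repulsive model) are

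$$
C(x-y)=\|d(x|y)\|^2,\qquad G(x-y)=(d_0,d(x|y)),\qquad v=\|d(x|x)\|^2.
$$

We put $C(0)=v$. Half filling gives $(d_0,d(x|x))=0$.

The free value of $\chi$ is $\chi_0=\int g^2\,dx=\overline{\tanh(\beta\epsilon/2)/2\epsilon}$. By Eq. (5), $1\lesssim\chi_0\lesssim\Lambda^2$ for $L\ge L_0(T)$.

**A correlation inequality.** We claim that

$$
\|d(x_1x_2|y_1y_2)\|\le\sqrt{C_{11}C_{22}}+\sqrt{C_{12}C_{21}},\qquad C_{ij}=C(x_i-y_j). \tag{A1}
$$

This is a consequence of the kind of zero-freeness established in Refs. [12,15,16]. We give a direct proof by the method of Ref. [17].

Replace the time integrals by a mesh, with weight $u=U\Delta\tau$ per vertex. Let $\mathsf g$ be the propagator matrix whose rows are $x_1,x_2$ and the mesh, and whose columns are $y_1,y_2$ and the mesh. For diagonal matrices of variables $h$ and $k$,

$$
\det(1+h\,\mathsf g\,k\,\mathsf g^{\mathsf T})=\sum_{|A|=|B|}h^Ak^B(\det\mathsf g_{AB})^2.
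$$

This polynomial has no zeros when all variables have positive real part, because $h^{-1}+\mathsf gk\mathsf g^{\mathsf T}$ then has a positive definite Hermitian part.

At a mesh point $z$, write the polynomial as $a_0+a_1h_z+a_2k_z+a_3h_zk_z$. Set $k_z=u/h_z$, multiply by $h_z$, differentiate in $h_z$, and put $h_z=0$. The result is $a_0+ua_3$, which has a positive constant term. By the Gauss-Lucas and Hurwitz theorems it has the same zero-free property.

Do this at every mesh point and normalize. We obtain the zero-free polynomial $1+Q+Wh_1h_2k_1k_2$, where $Q=\sum C_{ij}h_ik_j$ and $W=\|d(x_1x_2|y_1y_2)\|^2$ are evaluated on the mesh.

Take positive variables with product one, and multiply them all by $\zeta$. The roots of $1+Q\zeta^2+W\zeta^4$ in $\zeta^2$ must be real, so $Q^2\ge4W$. The infimum of $Q$ is twice the right side of Eq. (A1). Letting $\Delta\tau\to0$ by dominated convergence proves the claim.

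**An exact equation.** Expanding along the first row gives $d(x|0)=g(x)d_0-e(x)$, where

$$
e(x)(X)=\sum_{z\in X}g(x-z)\,d(z|0)(X\setminus z).
$$

Inside an inner product, a sum over $z\in X$ becomes $U\int dz$, with $z$ added to the rows and columns of the other factor. Thus

$$
G(x)=g(x)-U\int dz\,g(x-z)\,\big(d(z|z),d(z|0)\big).
$$

Expanding $d(z|0)$ along its first column gives

$$
G=g+g*\Xi*g,\qquad \Xi(z-w)=U^2\big(d(zw|zw),d(z|w)\big).
$$

Taking instead the squared norm of the row expansion gives

$$
C=g^2+2g\,(G-g)+\|e\|^2. \tag{A2}
$$

We assume for now that $\chi\le2\chi_0$ and estimate the last two terms.

**The one-particle term.** Equation (A1) gives $\|d(zw|zw)\|\le v+C(z-w)$. Hence $|\Xi|\le U^2\sqrt C\,(v+C)$. Since $d(0|0)=-e(0)$, we also have

$$
v=-\big(d(0|0),e(0)\big)\le U\int|g|\sqrt C\,(v+C)\le2U\sqrt{\chi_0\chi}\lesssim U\Lambda^2. \tag{A3}
$$

For any multiplier with $|m(\epsilon)|\le1$, the quantity $N^{-1}\sum_{\vec k}m(\epsilon_{\vec k})(G-g)(\vec k,\tau)$ is the integral of $\Xi$ against a kernel $Y$. The spatial Fourier transform of $Y$ is $m\,g_\epsilon*g_\epsilon$. Since $\int|g_\epsilon|\,d\tau=\tanh(\beta\epsilon/2)/\epsilon\le\beta/2$, we have $\|Y\|_\infty\le2\chi_0$ and $\|Y\|_2\le\beta\sqrt{\chi_0}/2$. Therefore

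$$
\Big|\frac1N\sum_{\vec k}m\,(G-g)\Big|\le U^2\big(v\sqrt\chi\,\|Y\|_2+\chi\|Y\|_\infty\big)\lesssim U^2(1+\beta U)\Lambda^4. \tag{A4}
$$

With $m=g_\epsilon(\tau)$, this shows that the spatial sum of $2g(G-g)$ is $O(T\delta)$.

**The ladder term.** For a function $\phi_\epsilon(\tau)$ bounded by one, define

$$
a_{\vec k}[\phi](\tau)(X)=\sum_{z\in X}e^{-i\vec k\cdot\vec z}\,\phi_{\epsilon_{\vec k}}(\tau-\tau_z)\,d(z|0)(X\setminus z).
$$

For a weight $0\le\omega(\epsilon)\le1$, put

$$
E[\omega,\phi](\tau)=\frac1N\sum_{\vec k}\omega(\epsilon_{\vec k})\,\|a_{\vec k}[\phi](\tau)\|^2.
$$

By Parseval's identity, $\sum_{\vec x}\|e(\vec x,\tau)\|^2=E[1,g](\tau)$.

The squared norm is a double sum over vertices $z,w$. The terms with $z=w$ give $U\,\overline{\omega\phi^2}*q$. The others give

$$
U^2\iint dz\,dw\;\mathcal W(\vec z-\vec w)\,\big(d(zw|0w),d(wz|0z)\big),
$$

where $\mathcal W$ is the spatial kernel of the symbol $\omega\,\phi_\epsilon(\tau-\tau_z)\phi_\epsilon(\tau-\tau_w)$.

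By Eq. (A1), $\|d(zw|0w)\|^2\le2vC(z)+2C(z-w)C(w)$. The inner product is therefore at most $[v+C(z-w)][C(z)+C(w)]$ in absolute value. Let $\mathcal A$ be the supremum over times of $\sum_{\vec x}|\mathcal W|$. Since $|\mathcal W|\le1$,

$$
\big|E[\omega,\phi]-U\,\overline{\omega\phi^2}*q\big|\le2U^2\chi\,(v\beta\mathcal A+\chi). \tag{A5}
$$

Suppose that the $n$th energy derivative of the symbol is $O((|\epsilon|+1/\ell)^{-n})$ for $n\le2$, where $1\le\ell\le\beta$. On $\mathbb Z^3$, Parseval's identity and Eq. (5) give

$$
\sum_{\vec x}|\vec x|^{2n}|\mathcal W|^2\lesssim\ell^{2n-1}\Lambda,\qquad n=1,2.
$$

Apply the Cauchy-Schwarz inequality with $n=1$ for $0<|\vec x|\le\ell$ and with $n=2$ beyond. This gives

$$
\mathcal A\lesssim\ell\sqrt\Lambda. \tag{A6}
$$

The kernel on the torus is the periodization of this one, so it obeys the same bound. Direct differentiation shows that $|\partial_\epsilon^ng_\epsilon(\tau)|\lesssim(|\epsilon|+T)^{-n}$, uniformly in $\tau$.

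If $U\le T^{3/2}$, we may take $\omega=1$ and $\ell=\beta$. The right side of Eq. (A5) is then $O(T\delta)$.

Otherwise set $\ell=\sqrt T/U$, which lies in $[1,\beta]$. Let $0\le\theta(\epsilon)\le1$ be a smooth cutoff on the scale $1/\ell$, equal to one for $|\epsilon|\le1/\ell$ and zero for $|\epsilon|\ge2/\ell$. Then $\overline\theta\lesssim\Lambda/\ell$ for $L\ge L_0(T)$. Equations (A5) and (A6) apply directly to $E[1-\theta,g]$.

Near the Fermi surface we use positivity. Let $g^\circ$ be the propagator at $\epsilon=0$. The resolvent identity $g_\epsilon=g^\circ-\epsilon\,g_\epsilon*g^\circ$ implies

$$
a_{\vec k}[g]=a_{\vec k}[g^\circ]-\epsilon\,g_\epsilon*a_{\vec k}[g^\circ].
$$

We have $\int|\epsilon g_\epsilon|\,d\tau\le1$. Also $|\epsilon g_\epsilon(\tau)|\le\kappa(\tau)$, where $\kappa(\tau)=\min\{6,1/\min(\tau,\beta-\tau)\}$ has integral $O(\Lambda)$. The Cauchy-Schwarz inequality gives

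$$
0\le E[\theta,g]\le2E[\theta,g^\circ]+2\,\kappa*E[\theta,g^\circ].
$$

The function $g^\circ$ does not depend on $\epsilon$, so Eqs. (A5) and (A6) apply to $E[\theta,g^\circ]$ with the same $\ell$. Its diagonal term is at most $U\chi\overline\theta$, and so is $U\,\overline{\theta g^2}*q$. Collecting the bounds and using Eq. (A3),

$$
\begin{aligned}
\big|E[1,g]-Uq_0*q\big|&\lesssim\Lambda\chi\Big[\frac{U\Lambda}\ell+U^2\big(v\beta\ell\sqrt\Lambda+\chi\big)\Big]\\
&\lesssim\Lambda^6\Big[\frac U\ell+U^3\beta\ell+U^2\Big]\lesssim T\delta.
\end{aligned}
$$

**Closing the estimate.** Summing Eq. (A2) over space, we have shown that $\chi\le2\chi_0$ implies

$$
q=q_0+Uq_0*q+O(T\delta) \tag{A7}
$$

uniformly in $\tau$. Integration gives $\chi\le\chi_0+U\chi_0\chi+O(\delta)$. Since $U\chi_0\lesssim\sqrt\delta$ and $\chi_0\gtrsim1$, this improves the assumption to $\chi\le\frac32\chi_0$ when $\delta_0$ is small. At fixed $L$, $\chi$ is continuous in $U$ and starts at $\chi_0$. The assumption therefore holds throughout $\delta\le\delta_0$.

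Iterating Eq. (A7) once gives $q=q_0+Uq_0*q_0+O(T\delta)$, because $U^2\chi_0\chi\lesssim T\delta$. At $\tau=0^+$ we have $2q_0(0^+)=1-2TR_T$ and $(q_0*q_0)(0)=\int_0^\beta q_0^2\,d\tau$. This proves Eq. (3).

Finally, the interaction changes the free energy per site by $-\int_0^Uv\,dU'$, and the interaction energy per site is $-Uv$. Both are $O(U^2\Lambda^2)$ by Eq. (A3). The change in kinetic energy is bounded by Eq. (A4) with $m=\epsilon/6$. The entropy is $\beta$ times the difference between the energy and the free energy, which proves Eq. (4). ∎
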